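\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Cloaking and synthesis using highly dense small balls]{Cloaking at a distance and synthesis of arbitrary scattering operators using only highly dense small balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
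We determine which responses can be produced, at a fixed frequency, by injecting finitely many small and highly dense balls into a given medium. The models are the Lam\'e system, where only the mass density is modified, the Maxwell system, where only the scalar permittivity is modified, and the Helmholtz equation. The balls are confined to a region $U$, which can be as small as we like and placed anywhere outside the given scatterer. We prove that the resulting scattering operators are dense among all unitary and reciprocal compact perturbations of the free one, independently at finitely many frequencies. In an acoustic waveguide with any number of propagating modes, every symmetric unitary scattering matrix is attained exactly. As an application, we construct passive approximate cloaks which act from a distance and depend neither on the hidden object nor on the incident wave. To our knowledge, these are the first cloaks of arbitrary accuracy in classical isotropic elastodynamics and in non-magnetic isotropic dielectrics.
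\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}

A cloak is a device that makes an object undetectable by waves. The constructions by change of variables, \cite{GLU,PSS}, and their regularized versions, \cite{KOVW}, require materials which are far from ordinary. In elasticity, the difficulty is structural. The Lam\'e system is not invariant under changes of variables, \cite{MBW}, exact transformation cloaking is obstructed in classical elasticity, \cite{YG}, and the near-cloaks of \cite{HL} use tensors without the minor symmetries. For scalar waves, isotropic approximate cloaks surrounding the object were obtained in \cite{GKLU}. Their electromagnetic counterpart, \cite{GT}, needs a variable permeability. Cloaks acting from a distance are also known. They rely on negative coefficients, \cite{MN,LCZC,Ng}, or on active sources computed from the incident wave, \cite{GMO}. This leaves the following questions.
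\begin{enumerate}
\item Can one cloak, to any accuracy, with classical isotropic elastic materials, or with isotropic non-magnetic dielectrics?
\item Can a passive device made of such materials work from a distance, without knowledge of the object or of the incident wave?
\item More generally, are conservation of energy and reciprocity the only restrictions on what such a device can approximate?
\end{enumerate}
For the third question, the closest results we know are the following. Milton and Seppecher, \cite{MS}, showed that discrete networks of springs and masses realize every real symmetric response matrix at a given frequency. Camar-Eddine and Seppecher, \cite{CS}, found the closure of the static elastic energies when the stiffness varies in the whole body. Ramm, \cite{Ra}, approximated a given scalar farfield, for one incident direction, using small impedance particles. In waveguides, exact passive cloaking of a given obstacle was studied in \cite{BCN,CHN} for the regime of one propagating mode, the first of these works constructing invisible wall perturbations and the second an asymptotic cloak.

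We answer the three questions positively. The tool comes from imaging with contrast agents. Challa, Gangadaraiah and Sini, \cite{CGS}, inject an inclusion of radius $a$ and density of order $a^{-2}$ at a point $z$. Near a resonance given by the Newtonian operator, it changes the field $u$ by a multiple of $G(\cdot,z)\mathsf E\,u(z)$, where $G$ is the Green's matrix of the background and $\mathsf E$ is a polarization tensor. The size and the sign of the multiple are governed by the detuning. Injecting inclusions one after another and using mixed reciprocity, they read the internal field from the farfield. Clusters of such inclusions are studied in \cite{CGS2,DST} and the dielectric analogue in \cite{ALZ,CaGS}. The scalar limit is the classical point interaction, \cite{AGHH}.

We use this mechanism to prescribe a response instead of measuring one. With a detuning of order $a$ in elasticity, the strength of the inclusion is any real number we choose. Now inject a weak inclusion at $z$, tuned so that the total field at a close point $z'$ becomes $u(z')-u(z)$, and then a strong one at $z'$. The pair responds to a derivative of $u$. This is the hybridization of coupled resonators, familiar in physics, \cite{PRHN}. Our main observation is that the step can be iterated, because each inclusion is tuned in the background formed by the previous ones. It produces every multipole, with any strength and with negligible side effects.

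\subsection{The Mathematical Model}\label{model}

We consider the equation $Au=\omega^2(1+\rho)u$ in three dimensions, with $\omega>0$, in the following cases.
\begin{itemize}
\item[(A)] Acoustics: $A=-\Delta$ and $u$ is scalar.
\item[(E)] Elasticity: $A=-\mu\Delta-(\lambda+\mu)\nabla\operatorname{div}$, with constants $\mu>0$ and $3\lambda+2\mu>0$. Here $1+\rho$ is the mass density.
\item[(M)] Electromagnetism: $A=\curl\curl$. Here $1+\rho$ is the permittivity, and the permeability is $1$.
\end{itemize}
We set $L:=A-\omega^2$. The solutions of $Lu=0$ are real analytic and satisfy interior elliptic estimates. In case (M), this holds because they solve the Helmholtz equation.

An \emph{object} occupies a compact set $O$, possibly empty, with connected complement in the ambient domain. It consists of impenetrable Lipschitz obstacles (sound-soft or hard, rigid or traction-free, perfectly conducting) and of media with bounded, possibly anisotropic, coefficients. It is \emph{lossless} if these coefficients are real, symmetric and uniformly positive.

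We fix an open ball $U$ whose closure lies in the ambient domain and does not meet $O$. A \emph{cluster} is a finite sum
\[
\rho=\sum_j\rho_j\mathbf 1_{B(z_j,a_j)},\qquad \rho_j>0,
\]
where the closed balls are disjoint and contained in $U$. We use three types of measurements. A response without the index $\rho$ is the one before the injection.

\medskip\noindent\textbf{Bounded domain.} Let $\Omega$ be a bounded smooth domain. Let $X$ be the real space of Dirichlet traces, that is $H^{1/2}(\partial\Omega)$, or the tangential traces of $H(\curl)$ in case (M). The problem is \emph{well posed} if it has a unique finite energy solution, depending continuously on the data, for every trace and every $L^2$ source supported away from $O$. We then denote the Dirichlet-to-Neumann map by $\Lambda_\rho:X\to X^*$.

\medskip\noindent\textbf{Free space.} The incoming and outgoing amplitudes $u^-$ and $u^+$ of a field are defined by
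\begin{equation}\label{ampl}
u(r\hat x)=\sum_\alpha\frac{e^{ik_\alpha r}u^+_\alpha(\hat x)-e^{-ik_\alpha r}u^-_\alpha(\hat x)}{\sqrt{m_\alpha k_\alpha}\;r}+o(r^{-1}),\qquad k_\alpha:=\frac{\omega}{\sqrt{m_\alpha}}.
\end{equation}
In cases (A) and (M) there is one term, with $m_\alpha=1$, and in case (M) the amplitudes are tangential. In case (E), the two terms are the radial parts of $u^\pm$, with $m_\alpha=\lambda+2\mu$, and their tangential parts, with $m_\alpha=\mu$.

We use the following classical facts for lossless objects, see \cite{CK,Le}. For each smooth $f$ and each $g\in L^2$ with compact support outside $O$, there is a solution with source $g$ and $u^-=f$. It is unique outside $O$ and depends continuously on the data. Two such solutions satisfy Green's formula
\begin{equation}\label{green}
\int_{\R^3\setminus O}(Lu\cdot v-u\cdot Lv)\,dx=2i\int_{\mathbb S^2}(u^+\cdot v^--u^-\cdot v^+)\,d\hat x .
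\end{equation}
Hence the scattering operator $S:u^-\mapsto u^+$, defined for $g=0$, is symmetric (reciprocity) and unitary on $L^2(\mathbb S^2)$. Without object, it is the antipodal map $Jf(\hat x):=f(-\hat x)$. In general $S-J$ has a smooth kernel, which is the farfield pattern up to normalization. A lossless object together with a cluster is again a lossless object, with scattering operator $S_\rho$.

For $s\ge0$, let $\|\cdot\|_s$ be the operator norm from $H^{-s}(\mathbb S^2)$ to $H^s(\mathbb S^2)$. For $s>1$, it controls the farfield pattern uniformly in both directions. We set
\[
\mathfrak S_s:=\{S_*\text{ unitary and symmetric}:\ S_*-J\text{ is compact from }H^{-s}\text{ to }H^s\}.
\]

\medskip\noindent\textbf{Waveguide.} In case (A), let $\Omega$ be a connected Lipschitz domain which, outside a bounded set, is a finite union of disjoint half-cylinders. Obstacles are included in the geometry, and the walls carry the Dirichlet or the Neumann condition. We assume that $\omega^2$ is not an eigenvalue of a cross-section. Each of the $N$ propagating modes contributes $k_j^{-1/2}(u_j^+e^{ik_jr}-u_j^-e^{-ik_jr})\phi_j$ to the field, where $r$ is the axial variable and $\phi_j$ is a real normalized transverse eigenfunction. The scattering problem is Fredholm of index zero, \eqref{green} holds with a sum over the modes, and $S_\rho$ is a symmetric unitary $N\times N$ matrix, see \cite{NP}.

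\subsection{Statement of the results}

\begin{theorem}\label{main}
Let a lossless object and the ball $U$ be given, and let $\eps>0$. In each of the following statements, the cluster can be chosen with $\|\rho\|_{L^1}<\eps$.
\begin{enumerate}
\item In cases (A), (E) and (M), assume that the problem in the bounded domain is well posed. For every compact real symmetric $F:X\to X^*$, there is a cluster in $U$ for which the problem is well posed and
\[
\|\Lambda_\rho-\Lambda-F\|<\eps .
\]
\item In cases (A), (E) and (M), let $s\geq0$, $0<\omega_1<\dots<\omega_m$ and $S_1,\dots,S_m\in\mathfrak S_s$. There is a cluster in $U$ such that, in free space,
\[
\|S_\rho(\omega_j)-S_j\|_s<\eps,\qquad j=1,\dots,m .
\]
\item In a waveguide, for every symmetric unitary $N\times N$ matrix $S_*$, there is a cluster in $U$ such that $S_\rho=S_*$.
\end{enumerate}
\end{theorem}

Conversely, $\Lambda_\rho-\Lambda$ is always compact, real and symmetric, and $S_\rho$ always belongs to $\mathfrak S_s$. Thus (1) and (2) identify the closures of the sets of responses, and (3) identifies the set itself. Taking $S_j=J$ in (2) hides the object at $m$ frequencies. Taking for $S_*$ the matrix of the straight guide in (3) makes an obstacle perfectly invisible to all the propagating modes.

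\subsection{An application: Cloaking at a distance, independently of the object}

In Theorem \ref{main}, the cluster depends on the object. For cloaking, this dependence can be removed. We indicate the object by a superscript.

\begin{theorem}\label{cloak}
In cases (A), (E) and (M), assume that the problem in the empty bounded domain $\Omega$ is well posed. Let $Q$ be an open set such that $\overline Q\subset\Omega\setminus\overline U$ and $\Omega\setminus\overline Q$ is connected. For every $\eps>0$, there is a cluster $\rho$ in $U$, with $\|\rho\|_{L^1}<\eps$, having the following properties.
\begin{enumerate}
\item Without object, $\|\Lambda^\emptyset_\rho-\Lambda^\emptyset\|\le\eps$, and the solution with trace $f$ satisfies $\|u\|_{L^2(Q)}\le\eps\|f\|_X$.
\item Let $O\subset Q$ be any object, lossless or not, for which the problem without cluster is well posed. There is $C_O$, independent of $\eps$ and $\rho$, such that if $C_O\eps\le\frac12$, then the Dirichlet problem with the object and the cluster is uniquely solvable and
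\[
\|\Lambda^O_\rho-\Lambda^\emptyset\|\le\eps+2C_O\eps^2 .
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Construction scheme.} The devices are built in four steps.
\begin{enumerate}
\item[\textbf{Step 1}] Tune one ball near its lowest resonance, to get a point scatterer of any strength.
\item[\textbf{Step 2}] Combine two devices at close points, to add or to differentiate the functionals to which they respond. This gives all the multipoles.
\item[\textbf{Step 3}] Choose multipoles at distinct points so that they do not interact. Their responses then add up, as in the Born regime.
\item[\textbf{Step 4}] Select the total response. For the cloak, it cancels the field in $Q$ and sends nothing back to $\partial\Omega$.
\end{enumerate}

Let us comment on the scope of these results.
\begin{enumerate}
\item The devices are lossless and isotropic. They only increase the density or the permittivity, and they do not surround the hidden region.
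\item The approximation cannot be removed in Theorem \ref{main} (1) and (2), because $\Lambda_\rho-\Lambda$ and $S_\rho-J$ have smooth kernels.
\item These are existence results at fixed frequencies. We give no bounds on the number of balls, on their radii or on the precision of the tuning, and we claim nothing on a band of frequencies.
\end{enumerate}

Steps 1 and 2 are carried out in Section \ref{one}. Section \ref{many} contains Step 3 and the proof of Theorem \ref{main}. Theorem \ref{cloak} is proved in Section \ref{design}. Two technical lemmas, on the Newtonian operator and on mixed reciprocity, are proved in Section \ref{lemmas}.

\section{Synthesis of a single multipole}\label{one}

In this section all fields are real, with $n=1$ or $n=3$ components. For an open set $Z$, let $\HH(Z)$ be the space of solutions of $Lu=0$ in $L^2(Z)$. Let $\Gamma$ be the real part of the outgoing fundamental solution of $L$. We set $D:=I$ in cases (A) and (E), and $D:=\curl$ in case (M).

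The surrounding medium enters only through a bounded real symmetric operator $\G$ on $L^2(U)$ such that $L\G=I$. Its kernel is $G(x,y)=\Gamma(x-y)+H(x,y)$. The function $H$ solves the homogeneous equation in each variable, so it is smooth in $U\times U$.

We identify a cluster with $V:=\omega^2\rho$ and call it \emph{regular} if the Lippmann--Schwinger operator $I-\G V$ is invertible on $L^2(U)$. We then set
\[
T_V:=V(I-\G V)^{-1},\qquad \G_V:=(I-\G V)^{-1}\G=\G+\G T_V\G .
\]
Both operators are symmetric. Away from $\supp V$, the kernel of $\G_V$ is $G_V=\Gamma+H_V$, with $H_V$ smooth.

Let $W$ be a cluster disjoint from $V$. As $I-\G(V+W)=(I-\G V)(I-\G_VW)$, the cluster $V+W$ is regular exactly when $I-\G_VW$ is invertible. The response of $W$ in the background $V$ is then the symmetric operator
\[
T_{V,W}:=W(I-\G_VW)^{-1},\qquad\text{and}\qquad \G_{V+W}=\G_V+\G_VT_{V,W}\G_V .
\]
The number $\langle T_{V,W}u,v\rangle$ depends only on $u$ and $v$ on $\supp W$. If we inject $W_1$ and then $W_2$, with responses $T_1:=T_{V,W_1}$ and $T_2:=T_{V+W_1,W_2}$, the same factorization gives
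\begin{equation}\label{comp}
\langle T_{V,W_1+W_2}u,v\rangle=\langle T_1u,v\rangle+\langle T_2u^1,v^1\rangle,\qquad u^1:=u+\G_VT_1u .
\end{equation}

We adopt two conventions, needed for the exact statement and for several frequencies respectively.
\begin{itemize}
\item The contrasts of the clusters, and the tuning parameters, may depend continuously on a parameter $\theta$ in a compact set $\Theta$. The balls do not depend on $\theta$. All the assertions and limits are uniform in $\theta$.
\item In free space, and only when $\Theta$ is a point, we may list finitely many frequencies $\omega'<\omega$. We set
\[
d(V,V'):=\|\rho-\rho'\|_{L^1}+\sum_{\omega'}\|S_\rho(\omega')-S_{\rho'}(\omega')\|_s .
\]
In all other situations the sum is empty.
\end{itemize}

\subsection{The field generated by one ball}

The next lemma is the version of the expansion of \cite{CGS}, and of \cite{ALZ} in case (M), at the detuning for which the strength is of order one.

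\begin{lemma}\label{ball}
Let $\Gamma_a$ be the convolution with $\Gamma$ on $L^2(B(z,a))$. There is $\beta>0$, independent of $\omega$, such that $\Gamma_a\le a^2(\beta+o(1))$ as $a\to0$. For $\tau\ne0$ and small $a$, there is $c=c(a,\tau)>0$, continuous in $\tau$, such that $a^2c\to1/\beta$, the operator $c^{-1}-\Gamma_a$ is invertible, and
\[
\big|\langle(c^{-1}-\Gamma_a)^{-1}u,v\rangle-\tau\,Du(z)\cdot Dv(z)\big|\le Ca\|u\|_{C^2}\|v\|_{C^2}.
\]
These statements are uniform for $\tau$ in compact subsets of $\R\setminus\{0\}$.
\end{lemma}

The proof is in Section \ref{lemmas}. We now place the ball in a background. Let $\mathsf H_V(z)$ be the symmetric $n\times n$ matrix $D_xD_yH_V(x,y)|_{x=y=z}$.

\begin{lemma}\label{inject}
Let $V$ be regular, $z\in U\setminus\supp V$, and let $\delta\neq0$ not be an eigenvalue of $\mathsf H_V(z)$. Set $W:=c(a,1/\delta)\mathbf 1_{B(z,a)}$. Then $V+W$ is regular for small $a$. As $a\to0$, we have $d(V,V+W)\to0$ and
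\[
\langle T_{V,W}u,v\rangle\to(\delta-\mathsf H_V(z))^{-1}Du(z)\cdot Dv(z),
\]
uniformly for $u$ and $v$ bounded in $C^2$ near $z$.
\end{lemma}

\begin{proof}
Let $Y$ be the space $C^2$ on a fixed small closed ball around $z$, and let $\ell u:=Du(z)$. By Lemma \ref{ball}, $T^0:=(c^{-1}-\Gamma_a)^{-1}$ converges in norm to $\delta^{-1}\ell^*\ell$, as an operator from $Y$ to $Y^*$. The smooth kernel $H_V$ defines a bounded operator from $Y^*$ to $Y$, and $\ell H_V\ell^*=\mathsf H_V(z)$. Recall that, for bounded operators, $I-P_1P_2$ is invertible if and only if $I-P_2P_1$ is. Therefore $I-H_VT^0$ converges to an invertible operator on $Y$, and $c^{-1}-\Gamma_a-H_V$ is invertible on $L^2(B(z,a))$ for small $a$. Its inverse is
\[
T_{V,W}=T^0(I-H_VT^0)^{-1}\longrightarrow\ell^*(\delta-\mathsf H_V(z))^{-1}\ell .
\]

Clearly $\|W\|_{L^1}=O(a)$. At a listed frequency $\omega'$, regard $V$ as a part of the object. The contrast of the ball is $c':=(\omega'/\omega)^2c$. On the ball, the outgoing Green's operator is $R'=\Gamma'_a+O(a^3)$, and Lemma \ref{ball} gives $c'\Gamma'_a\le(\omega'/\omega)^2+o(1)$. Hence $I-c'R'$ is uniformly coercive. The incident fields are $O(a^{3/2})$ in $L^2(B(z,a))$, so the same holds for the total field $u$. The source $c'u$ is thus $O(a)$ in $L^1$, and its outgoing amplitude is $O(a)$ in $H^s$.
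\end{proof}

\subsection{The field generated by two close devices}

For a real polynomial $p(\xi)$ on $\R^3$ with $n$ components, we define the multipole
\[
\ell_{p,z}u:=\sum_{i=1}^n\big(p_i(\partial)(Du)_i\big)(z).
\]

\begin{definition}
The polynomial $p$ is \emph{realizable} if the following holds. For every regular $V$, every ball $B(z,r)\subset U\setminus\supp V$, every strength $t\ne0$ and every $\eps\in(0,r)$, there is a cluster $W$ in $B(z,\eps)$ such that $V+W$ is regular, $d(V,V+W)<\eps$ and
\[
\big|\langle T_{V,W}u,v\rangle-t\,\ell_{p,z}u\;\ell_{p,z}v\big|\le\eps\|u\|\|v\|,\qquad u,v\in\HH(B(z,r)).
\]
\end{definition}

Let $\mathbb P_k$ be the space of polynomials of degree at most $k$. The realizable elements of $\mathbb P_k$ form a closed set, by interior estimates. This set is invariant under scalar multiplication.

\begin{proposition}\label{all}
Every polynomial is realizable.
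\end{proposition}

The proof uses the singularity of the Green's matrix. Let $\Gamma_0(w)$ be, in cases (A), (E) and (M) respectively,
\[
\frac1{4\pi|w|},\qquad\frac{\gamma_1I}{4\pi|w|}+\frac{\gamma_2\,ww^\top}{4\pi|w|^3},\qquad\nabla\nabla^\top\frac1{4\pi|w|},
\]
where $\gamma_{1,2}:=\frac12\big(\frac1\mu\pm\frac1{\lambda+2\mu}\big)>0$. It is even and homogeneous of degree $-\nu$, with $\nu=1,1,3$. The series expansion of $\Gamma$ shows that
\begin{equation}\label{sing}
D_xD_yG_V(x,y)=\Gamma_0(x-y)+O(|x-y|^{1-\nu})
\end{equation}
away from $\supp V$, and that this expansion can be differentiated. In case (M), we use that $D_xD_y\Gamma=(\nabla\nabla^\top+\omega^2)\frac{\cos\omega|w|}{4\pi|w|}$ at $w=x-y\neq0$.

\begin{lemma}\label{zero}
Every constant polynomial is realizable.
\end{lemma}

\begin{proof}
We may assume $|p|=1$. Take $w:=p$ in cases (E) and (M), and any unit vector $w$ in case (A). In all cases, the largest eigenvalue of $\Gamma_0(w)^2$ is positive and simple, with eigenvector $p$.

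Let $z':=z+hw$ with $h$ small, and let $\|u\|,\|v\|\le1$. Inject a first ball $W_1$ at $z'$, by Lemma \ref{inject}, with $\delta=h^{-3\nu/2}$. Its limit matrix is
\[
\mathsf Q:=(\delta-\mathsf H_V(z'))^{-1}=h^{3\nu/2}(I+o(1)).
\]
Set $\mathsf G:=D_xD_yG_V(z,z')=h^{-\nu}(\Gamma_0(w)+o(1))$. As the radius tends to zero, $Du^1(z)$ tends to $Du(z)+\mathsf G\mathsf Q\,Du(z')$, and $\mathsf H_{V+W_1}(z)$ tends to $\mathsf H_V(z)+\mathsf G\mathsf Q\mathsf G^\top$. Choosing the radius small enough in terms of $h$, we get, as $h\to0$,
\[
\langle T_1u,v\rangle=o(1),\qquad Du^1(z)=Du(z)+o(1),\qquad\mathsf H_{V+W_1}(z)=h^{-\nu/2}\big(\Gamma_0(w)^2+o(1)\big).
\]
The largest eigenvalue $\delta_h$ of the last matrix tends to infinity, as does its distance to the other eigenvalues. Its eigenprojection tends to $pp^\top$. Hence
\[
\big(\delta_h+t^{-1}-\mathsf H_{V+W_1}(z)\big)^{-1}\to t\,pp^\top .
\]
Inject a sufficiently small second ball at $z$, with $\delta=\delta_h+t^{-1}\neq0$. The claim follows from \eqref{comp}.
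\end{proof}

For $p\in\mathbb P_k$ and $q\in\mathbb P_l$, with homogeneous parts $p^{(k)}$ and $q^{(l)}$ of degrees $k$ and $l$, we set
\[
\sigma(p,q,w):=\sum_{i,j}\big(p_i^{(k)}(\partial)\,q_j^{(l)}(-\partial)\,(\Gamma_0)_{ij}\big)(w),\qquad w\ne0 .
\]

\begin{lemma}\label{pair}
Let $p\in\mathbb P_k$ and $q\in\mathbb P_l$ be realizable, with $\sigma(p,q,w)\ne0$ for some $w$. Then $p+q$ is realizable. If moreover $p=q$, then $(w\cdot\xi)\,p$ is realizable.
\end{lemma}

\begin{proof}
Let $z':=z+hw$, $\ell_1:=\ell_{q,z}$ and $\ell_2:=\ell_{p,z'}$. By \eqref{sing}, the coupling
\[
\gamma:=\ell_2^x\ell_1^yG_V(x,y)=h^{-\nu-k-l}\big(\sigma(p,q,w)+o(1)\big)
\]
satisfies $|\gamma|\to\infty$ as $h\to0$.

Fix a small $h$ and a sign $\pm$. Let $Z$ and $Z'$ be the balls of radius $h|w|/3$ around $z$ and $z'$. Realize $q$ in $Z$ by a cluster $W_1$, with strength $\pm1/\gamma$. For $x\in Z'$, the columns of $G_V(\cdot,x)$ form a bounded subset of $\HH(Z)$. Hence, on $Z'$,
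\[
u^1(x)=u(x)\pm\gamma^{-1}(\ell_1u)\,\ell_1^yG_V(x,y),
\]
up to an error as small as we like, uniformly for $\|u\|\le1$. All the terms solve $Lu=0$ in $Z'$. Therefore $\ell_2u^1$ is as close as we like to $\ell_2u\pm\ell_1u$.

Now realize $p$ in $Z'$, in the background $V+W_1$, with a strength $t'$ fixed in advance. By \eqref{comp}, the form of $T_{V,W_1+W_2}$ is as close as we like to
\[
\pm\gamma^{-1}\,\ell_1u\;\ell_1v+t'\,(\ell_2\pm\ell_1)u\;(\ell_2\pm\ell_1)v .
\]
The first term tends to zero with $h$. For the first claim, take the sign $+$ and $t'=t$, and note that $\ell_2+\ell_1\to\ell_{p+q,z}$. For the second, take the sign $-$ and $t'=t/h^2$, and note that $(\ell_2-\ell_1)/h\to\ell_{(w\cdot\xi)p,z}$. Both limits hold in the dual norm of $\HH(B(z,r))$. The bound on $d$ follows from the triangle inequality.
\end{proof}

\subsection{End of the proof of Proposition \ref{all}}

No derivative $\partial^\alpha(\Gamma_0)_{11}$ vanishes identically. Indeed, a homogeneous function of negative degree which is annihilated by $\partial_j$ is constant on the lines parallel to $e_j$ that miss the origin, and so it is zero. Thus
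\begin{equation}\label{mono}
\sigma(\xi^\alpha e_1,\xi^{\alpha'}e_1,\cdot)\not\equiv0\qquad\text{for }|\alpha|=k,\ |\alpha'|=l .
\end{equation}

We argue by induction on the degree, starting from Lemma \ref{zero}. Assume that all of $\mathbb P_k$ is realizable. The function $\sigma(p,p,w)$ is real analytic on $\mathbb P_k\times(\R^3\setminus\{0\})$, so by \eqref{mono} it is nonzero on a dense set. Lemma \ref{pair} and closedness show that $(w\cdot\xi)p$ is realizable for all $p\in\mathbb P_k$ and all $w$. In particular, the spaces $\xi_j\mathbb P_k$ consist of realizable polynomials.

Next, write $\mathbb P_{k+1}=\mathbb P_k+\xi_1\mathbb P_k+\xi_2\mathbb P_k+\xi_3\mathbb P_k$ and add the summands one at a time. At each stage we have two linear spaces of realizable polynomials, and each contains a monomial $\xi^\alpha e_1$ of its top degree. By \eqref{mono}, for a suitable $w$, the bilinear form $\sigma(\cdot,\cdot,w)$ is nonzero on a dense set of pairs. By Lemma \ref{pair} and closedness, the whole sum is realizable. \qed

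\section{Synthesis of $M$ multipoles and proof of Theorem \ref{main}}\label{many}

Let $\K$ be a real Hilbert space and let $E:\K\to\HH(U)$ be bounded and injective. The elements of $\K$ label the incident fields. For a regular cluster, we set
\[
F_V(f,f'):=\langle T_VEf,Ef'\rangle .
\]

\begin{proposition}\label{synth}
For every compact symmetric bilinear form $F$ on $\K$ and every $\eps>0$, there is a regular cluster $V$ with $d(0,V)<\eps$ and $\|F_V-F\|<\eps$. If $\dim\K<\infty$ and no lower frequency is listed, we can achieve $F_V=F$.
\end{proposition}

\subsection{Removing the multiple scattering}

\begin{lemma}\label{born}
Let $z_1,\dots,z_M\in U$ be distinct and let $\varphi_1,\dots,\varphi_M\in\K^*$. There are multipoles $\ell_j=\ell_{p_j,z_j}$ such that $\ell_j^x\ell_i^yG=0$ for $i\ne j$, and $\ell_jE$ is as close as we like to $\varphi_j$. If $\dim\K<\infty$, we can achieve $\ell_jE=\varphi_j$.
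\end{lemma}

\begin{proof}
Assume that $\ell_1,\dots,\ell_{j-1}$ are chosen. We view them as distributions supported at points and set $g_i:=\G\ell_i$. It is enough to show that the linear space
\[
\{\ell_{p,z_j}E:\ \ell_{p,z_j}g_i=0\text{ for all }i<j\}
\]
is dense in $\K^*$. Let $f\in\K$ be annihilated by this space. Then the linear functional $p\mapsto\ell_{p,z_j}Ef$ is a combination of the functionals $p\mapsto\ell_{p,z_j}g_i$. So there are numbers $\alpha_i$ such that, for $u:=Ef-\sum_{i<j}\alpha_ig_i$, all the derivatives of $Du$ vanish at $z_j$.

By analyticity, $Du=0$ in $U\setminus\{z_1,\dots,z_{j-1}\}$. Hence $u=0$ there; in case (M) we use $u=\omega^{-2}\curl\curl u$. The distribution $u$ thus has compact support in $U$. Transposing $L\G=I$ gives
\[
u=\G Lu=-\sum_{i<j}\alpha_i\G\ell_i=u-Ef .
\]
Therefore $Ef=0$ and $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{synth}]
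Take multipoles as in Lemma \ref{born}, set $b_j:=\ell_jE$, and let $t_j(\theta)\ne0$ be continuous. We first show that there are regular clusters for which
\begin{equation}\label{sum}
d(0,V)+\Big\|F_V-\sum_{j=1}^Mt_j\,b_j\otimes b_j\Big\|\quad\text{is as small as we like.}
\end{equation}
For a regular $V$ supported away from $z_k$ and $z_l$, put
\[
E_V:=E+\G T_VE,\qquad b_k^V:=\ell_kE_V,\qquad\gamma^V_{kl}:=\ell_k^x\ell_l^yG_V\quad(k\ne l).
\]
Suppose that $V$ is supported near $z_1,\dots,z_{j-1}$. Using Proposition \ref{all}, inject a cluster $W$ realizing $p_j$ at $z_j$ with strength $t_j$. The fields $E_Vf$ and $\G_V\ell_k$, $k>j$, solve $Lu=0$ near $z_j$. By \eqref{comp} and the formula for $\G_{V+W}$, we have, for distinct $k,l>j$ and up to arbitrarily small errors,
\[
F_{V+W}=F_V+t_j\,b_j^V\otimes b_j^V,\qquad b_k^{V+W}=b_k^V+t_j\gamma^V_{kj}b_j^V,\qquad\gamma_{kl}^{V+W}=\gamma^V_{kl}+t_j\gamma^V_{kj}\gamma^V_{jl}.
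\]
For $V=0$, all the $\gamma^V_{kl}$ vanish. By induction on $j$, we can therefore make $F_V$, $b_k^V$ and $\gamma_{kl}^V$, for distinct $k,l>j$, arbitrarily close to $\sum_{i\le j}t_ib_i\otimes b_i$, $b_k$ and $0$. This proves \eqref{sum}.

By the spectral theorem, $F$ is a norm limit of finite sums $\sum t_j\varphi_j\otimes\varphi_j$. Together with \eqref{sum}, this gives the first statement.

Let now $\dim\K<\infty$. Choose $\varphi_1,\dots,\varphi_m$ such that the $\varphi_j\otimes\varphi_j$ form a basis of the symmetric forms, and write $F=\sum f_j\,\varphi_j\otimes\varphi_j$. Let $\Theta$ be the closed unit ball of $\R^m$. We apply \eqref{sum} with $M=2m$ and
\[
b_j=b_{m+j}=\varphi_j,\qquad t_j(\theta):=C+f_j+\theta_j,\qquad t_{m+j}:=-C,
\]
where $C$ is so large that no strength vanishes. We obtain a continuous family of regular clusters with
\[
F_{V_\theta}=F+\sum_{j=1}^m\big(\theta_j+\eta_j(\theta)\big)\,\varphi_j\otimes\varphi_j,
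\]
where $\eta$ is continuous and $|\eta|\le1$. By Brouwer's theorem, $\theta=-\eta(\theta)$ for some $\theta\in\Theta$.
\end{proof}

\subsection{Synthesis of Dirichlet-to-Neumann maps}

Let $\G$ be the Dirichlet Green's operator and $\PP$ the Poisson operator of $\Omega$, both in the presence of the object. Take $\K:=X$ and $Ef:=\PP f|_U$. If $Ef=0$, then $\PP f$ vanishes in the connected set $\Omega\setminus O$, so $f=0$. The problem with a cluster is equivalent to $u=\PP f+\G Vu$, and it is well posed when $V$ is regular. Green's formula gives
\begin{equation}\label{dn}
\langle(\Lambda_\rho-\Lambda)f,f'\rangle=-\langle Vu,\PP f'\rangle=-F_V(f,f').
\end{equation}
Hence Theorem \ref{main} (1) follows from Proposition \ref{synth}.

\subsection{Synthesis of scattering operators}

We work in free space, or in a waveguide where the scattering problem is uniquely solvable. Let $Ef$ be the restriction to $U$ of the source-free field with $u^-=f$. In free space, this field is a superposition of the total fields of plane waves, so $E$ is bounded on every $H^{-s}$. In a waveguide, all the spaces $H^s$ stand for $\mathbb C^N$.

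Let $Rg$ be the solution with source $g\in L^2(U)$ and $u^-=0$. By \eqref{green}, $R$ is symmetric on $L^2(U)$. We take
\[
\G g:=\tfrac12\big(Rg+\overline{R\bar g}\big),\qquad\CC f:=-\overline{Sf}.
\]

\begin{lemma}\label{recip}
The map $\CC$ is an antiunitary involution, $\overline{Ef}=E\CC f$, and $E$ is injective on $H^{-s}$. For every regular cluster,
\begin{equation}\label{cayley}
S_\rho=S\,(I+iK_V)(I-iK_V)^{-1},\qquad K_V:=\tfrac14E^*T_VE .
\end{equation}
\end{lemma}

The proof is in Section \ref{lemmas}. The maps $S$, $S^{-1}$ and $\CC$ are bounded on every Sobolev space. We let
\[
\K:=\{f\in H^{-s}:\ \CC f=f\}.
\]
Then $H^{-s}=\K\oplus i\K$, the fields $Ef$ with $f\in\K$ are real, and $F_V$ is the form of $4K_V$ on $\K$.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Consider first one frequency and a target $S_*\in\mathfrak S_s$. The operator $Y:=S^{-1}S_*$ is unitary, and $Y-I$ is compact from $H^{-s}$ to $H^s$. Since $\overline S=S^{-1}$ and $\overline{S_*}=S_*^{-1}$, we have $\CC Y\CC=Y^{-1}$. So the eigenspaces of $Y$ are invariant under $\CC$.

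The eigenspace for $-1$ is finite dimensional and contained in $H^s$. Replacing $-1$ by a close unimodular number on this space changes the target as little as we like and preserves the above properties. We may thus assume that $Y+I$ is invertible. Then
\[
K_*:=-i(Y-I)(Y+I)^{-1}=-\tfrac i2\big[(Y-I)-(Y-I)(Y+I)^{-1}(Y-I)\big]
\]
is self-adjoint, commutes with $\CC$, and is compact from $H^{-s}$ to $H^s$. Its form on $\K$ is real, symmetric and compact. By Proposition \ref{synth}, we can make $\|K_V-K_*\|_s$ and $d(0,V)$ arbitrarily small. For self-adjoint $K$, the operator
\[
(I+iK)(I-iK)^{-1}-I=2iK-2K(I-iK)^{-1}K
\]
depends continuously on $K$ in the norm $\|\cdot\|_s$, and it equals $Y-I$ at $K=K_*$. By \eqref{cayley}, $\|S_\rho-S_*\|_s$ is arbitrarily small.

For several frequencies, choose balls $U_1,\dots,U_m$ with disjoint closures in $U$. At stage $j$, regard the earlier clusters as a part of the object and apply the above in $U_j$, at the frequency $\omega_j$, listing $\omega_1,\dots,\omega_{j-1}$ in $d$. We bring the operator at $\omega_j$ within $\eps/m$ of $S_j$, with $d<\eps/m$. After $m$ stages, all the errors and the added mass are less than $\eps$.
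\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
We first remove possible trapped modes. Consider the equation $Lu=c\mathbf 1_Zu$, for a ball $Z\Subset U$ and $c\in\mathbb C$. If $u^-=0$, formula \eqref{green} with $v=\bar u$ gives
\[
\operatorname{Im}c\,\|u\|^2_{L^2(Z)}+|u^+|^2=0 .
\]
For $\operatorname{Im}c>0$, unique continuation implies $u=0$. By the analytic Fredholm theorem, the problem is uniquely solvable for arbitrarily small $c>0$. We include such a ball in the object and shrink $U$.

Next, the proof of (2) provides a regular cluster with $\|S_\rho-S_*\|<1$. The problem stays uniquely solvable, as the proof of Lemma \ref{recip} shows. We include this cluster in the object and shrink $U$ again. Now $\|Y-I\|<1$, so $K_*$ is defined without changing the target. Since $\dim\K=N$, Proposition \ref{synth} gives a cluster with $K_V=K_*$, that is $S_\rho=S_*$. Each of the three injections adds as little mass as we like.
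\end{proof}

\section{Design problem: Proof of Theorem \ref{cloak}}\label{design}

Let $\G$ and $\PP$ be the Green's and Poisson operators of the empty domain $\Omega$. For a regular cluster, they become $\G_V=\G+\G T_V\G$ and $\PP_V:=\PP+\G T_V\PP$. The idea is to treat the fields generated by sources in $Q$ as further incident fields. We set
\[
\mathcal N:=\{g\in L^2(Q):\ \G g=0\text{ in }U\},\qquad\K:=X\oplus\mathcal N^\perp,\qquad E(f,g):=(\PP f+\G g)|_U .
\]
If $E(f,g)=0$, then $\PP f+\G g$ vanishes in $\Omega\setminus\overline Q$. Its trace $f$ is then zero, so $g\in\mathcal N\cap\mathcal N^\perp$. Thus $E$ is injective. The form
\[
F\big((f,g),(f',g')\big):=-\langle\PP f,g'\rangle-\langle\PP f',g\rangle
\]
is symmetric, and it is compact because $\PP:X\to L^2(Q)$ is compact. Proposition \ref{synth} gives a regular cluster with $\|\rho\|_{L^1}<\eps$ and $\|F_V-F\|<\eps$.

For $g\in\mathcal N$, the field $\G g$ is supported in $\overline Q$, so $\langle\PP f,g\rangle=\langle L\PP f,\G g\rangle=0$. The estimate on $F_V-F$ therefore holds on all of $X\oplus L^2(Q)$. With \eqref{dn}, its three blocks read
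\begin{equation}\label{three}
\|\Lambda^\emptyset_\rho-\Lambda^\emptyset\|\le\eps,\qquad\|\PP_V\|_{X\to L^2(Q)}\le\eps,\qquad\|\G_V-\G\|_{L^2(Q)\to L^2(Q)}\le\eps .
\end{equation}
This proves (1). The same bounds hold for complex fields, which we use from now on.

Let $O\subset Q$ be an object as in (2). Fix $\chi\in C_c^\infty(Q)$ equal to $1$ near $O$. For $v\in\HH(Q)$, let $v^s$ be the field scattered by the object, with zero trace on $\partial\Omega$. Precisely, $v^s+\chi v$ is the solution, in the presence of the object, with zero trace and source $L(\chi v)$. By well-posedness and interior estimates,
\[
\TT v:=L\big((1-\chi)v^s\big)
\]
defines a bounded operator from $\HH(Q)$ to $L^2(Q)$, and $v^s=\G\TT v$ outside $\supp\chi$. We set $C_O:=\|\TT\|$.

A field $u$ solves the problem with the object, the cluster and the trace $f$ if and only if
\[
u=v+v^s,\qquad\text{where}\qquad v=\PP f+\G Vu .
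\]
In $U$, this reads $u=\PP f+\G\TT v+\G Vu$, which gives $Vu=T_V(\PP f+\G\TT v)$. The problem is thus equivalent to the equation
\[
v=\PP_Vf+(\G_V-\G)\TT v\qquad\text{in }\HH(Q).
\]
If $C_O\eps\le\frac12$, then by \eqref{three} it has a unique solution, and $\|v\|_{L^2(Q)}\le2\eps\|f\|$. Near $\partial\Omega$, we have $u=\PP_Vf+\G_V\TT v$. Green's formula now yields
\[
\big|\langle(\Lambda^O_\rho-\Lambda^\emptyset_\rho)f,f'\rangle\big|=\big|\langle\TT v,\PP_Vf'\rangle\big|\le2C_O\eps^2\|f\|\|f'\| .
\]
Together with \eqref{three}, this proves (2). \qed

\section{Proofs of Lemma \ref{ball} and Lemma \ref{recip}}\label{lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{ball}}]
We identify $L^2(B(z,a))$ with $L^2(B)$, where $B$ is the unit ball, through the unitary map $u\mapsto a^{3/2}u(z+a\,\cdot)$.

\medskip\noindent(1) \emph{The scalar Newtonian operator.} Let $N_0$ be the operator on $L^2(B)$ with kernel $1/(4\pi|\xi-\eta|)$. We claim that
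\begin{equation}\label{newton}
\langle N_0f,f\rangle\le\pi^{-2}\|f\|^2\qquad\text{if }\int_Bf=0,
\end{equation}
with equality exactly for $f=j_1(\pi|\xi|)\,b\cdot\xi/|\xi|$, $b\in\R^3$. Here $j_l$ is the spherical Bessel function.

The operator $N_0$ preserves the degree $l$ of spherical harmonics. For $l\ge1$, its eigenfunctions are $j_l(k|\xi|)Y_l$, with eigenvalue $k^{-2}$, where matching with the exterior solution $|\xi|^{-l-1}Y_l$ requires $j_{l-1}(k)=0$. The least such $k$ is $\pi$, and it occurs only for $l=1$. If $f$ is radial with mean zero, then its Newtonian potential vanishes outside $B$, so $N_0f$ is the solution of the Dirichlet problem. The first Dirichlet eigenvalue is $\pi^2$, and its eigenfunction has nonzero mean. So the inequality is strict for such $f\neq0$, and the claim follows.

\medskip\noindent(2) \emph{Cases (A) and (E).} The constant term in the expansion of the outgoing fundamental solution is imaginary, so $\Gamma(w)=\Gamma_0(w)+O(|w|)$. Hence $\Gamma_a=a^2(N_1+O(a^2))$, where $N_1$ is the compact positive operator on $L^2(B)$ with kernel $\Gamma_0$. Let $\beta$ be its largest eigenvalue and $P$ the eigenprojection. By rotation invariance, the polarization tensor is scalar: $\langle Pb,b'\rangle=\kappa\,b\cdot b'$ for constant $b$ and $b'$.

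Let us check that $\kappa>0$. Since $N_01=(3-|\xi|^2)/6$ has average $2/5$, we have $\beta\ge2/5>\pi^{-2}$ in case (A). In case (E), the trace of $\Gamma_0(w)$ is at least $2/(4\pi\mu|w|)$. Testing with the three constant unit vectors gives $\beta\ge4/(15\mu)>\pi^{-2}/\mu$. Comparing the Fourier symbols, we also have $N_1\le N_0/\mu$. By \eqref{newton}, an eigenfunction for $\beta$ cannot have mean zero in either case. Thus $\kappa>0$.

We choose $c^{-1}:=a^2\beta+a^3\kappa/\tau$. The inverse of $\beta+a\kappa/\tau-N_1$ equals $\frac{\tau}{a\kappa}P+O(1)$, and a perturbation of size $O(a^2)$ changes it by $O(1)$. Therefore
\[
(c^{-1}-\Gamma_a)^{-1}=\frac{\tau}{a^3\kappa}P+O(a^{-2}).
\]
Pairing with $a^{3/2}(u(z)+O(a))$ and $a^{3/2}(v(z)+O(a))$ gives the estimate.

\medskip\noindent(3) \emph{Case (M).} Here $\Gamma=(I+\omega^{-2}\nabla\nabla^\top)\frac{\cos\omega|w|}{4\pi|w|}$. Expanding the cosine, we get
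\[
\Gamma_a=-\omega^{-2}\mathsf M+a^2N_1+O(a^4).
\]
The operator $N_1$ has kernel $I/(4\pi|w|)-\nabla\nabla^\top|w|/(8\pi)$, and $\mathsf M:=\mathbf 1_B\Pi\mathbf 1_B$, with $\Pi$ the orthogonal projection on gradients in $L^2(\R^3)$.

The kernel $X_0$ of $\mathsf M$ consists of the fields whose extension by zero is divergence free. These fields have mean zero, and $N_1=N_0$ on $X_0$. On $X_0^\perp=\nabla H^1(B)$, we have $\mathsf M\ge c_0>0$. Indeed, let $f=\nabla\phi$ with $\int_B\phi=0$, and let $\tilde\phi\in H^1(\R^3)$ be given by a bounded extension operator. Then $\|f\|^2=\langle\Pi f,\nabla\tilde\phi\rangle\le C\|\Pi f\|\|f\|$.

Let $X_1\subset X_0$ be the closed span of the fields $g(|\xi|)\,b\times\xi$. This is the isotypic component of the axial vector representation of $O(3)$. Hence it reduces $\Gamma_a$, which acts there on $g$ only. On $X_1$, we have $a^{-2}\Gamma_a=N_0+O(a^2)$. By \eqref{newton}, the largest eigenvalue is $\beta_a=\beta+O(a^2)$, with $\beta:=\pi^{-2}$, and it is separated from the others uniformly in $a$. It has an orthonormal basis of eigenfunctions $g_a(|\xi|)\,e_i\times\xi$, $i=1,2,3$. These are within $O(a^2)$ of their limits, for which $g_0(r)$ is a positive multiple of $j_1(\pi r)/r>0$.

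Consider now $X_1^\perp$. A field in $X_0$ whose components give equality in \eqref{newton} has the form $j_1(\pi|\xi|)\,\mathsf A\xi/|\xi|$. Its normal trace vanishes and $j_1(\pi)\neq0$, so $\mathsf A$ is antisymmetric and the field lies in $X_1$. By compactness, the form of $N_0$ on $X_0\ominus X_1$ is bounded by some $\beta'\in(0,\beta)$. For $f=f_1+f_2$, with $f_1\in X_0\ominus X_1$ and $f_2\in X_0^\perp$, we deduce
\[
a^{-2}\langle\Gamma_af,f\rangle\le\beta'\|f_1\|^2+C\|f\|\|f_2\|-\frac{c_0}{\omega^2a^2}\|f_2\|^2+Ca^2\|f\|^2\le(\beta'+C'a^2)\|f\|^2 .
\]
So $a^2\beta_a$ is the top of the spectrum of $\Gamma_a$, with a gap of order $a^2$. Let $P_a$ be its eigenprojection.

Taylor's formula gives
\[
\int_Bu(z+a\xi)\cdot g_a(|\xi|)\,(b\times\xi)\,d\xi=a\sqrt\kappa\;b\cdot\curl u(z)+O(a^2),\qquad\sqrt\kappa:=\frac13\int_Bg_0(|\xi|)|\xi|^2\,d\xi>0 .
\]
We choose $c^{-1}:=a^2\beta_a+a^5\kappa/\tau$. Then
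\[
(c^{-1}-\Gamma_a)^{-1}=\frac{\tau}{a^5\kappa}P_a+O(a^{-2}),
\]
and pairing with the rescaled $u$ and $v$ gives the estimate. In all three cases, the uniformity in $\tau$ is clear from the formulas.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{recip}}]
Let $u_f$ be the source-free field with amplitudes $u^-=f$ and $u^+=Sf$. By \eqref{ampl}, $\overline{u_f}$ has incoming amplitude $-\overline{Sf}$. Thus $\overline{u_f}=u_{\CC f}$. As $S$ is unitary and symmetric, $\CC$ is an antiunitary involution.

If $Ef=0$, then $u_f$ vanishes outside the object, by analyticity. In a waveguide, this gives $f=0$ at once. In free space, the incident wave is then an entire outgoing solution, so it is zero. This wave is the Fourier transform of distributions carried by the spheres $|\xi|=k_\alpha$, with the parts of $Jf$ as densities up to nonzero constants. Hence $f=0$.

Applying \eqref{green} to $u=Rg$ and $v=\overline{u_f}$, we find $\langle g,Ef\rangle=-2i\langle(Rg)^+,Sf\rangle$, with Hermitian products. This is the mixed reciprocity relation
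\begin{equation}\label{mixed}
(Rg)^+=\tfrac i2\,SE^*g .
\end{equation}
For real $g$, the field $Rg-\overline{Rg}$ is source-free, with outgoing amplitude $(Rg)^+$. By \eqref{mixed}, it equals $u_f$ with $f=\frac i2E^*g$. Hence, on $L^2(U)$,
\[
R=\G+\tfrac i4EE^* .
\]

The scattering problem with the cluster is equivalent to $u=Ef+RVu$ in $U$. By the last identity, this equation reads
\[
(I-\G V)u=Ef_1,\qquad f_1:=f+\tfrac i4E^*Vu .
\]
For regular $V$, we get $Vu=T_VEf_1$ and $(I-iK_V)f_1=f$. The operator $K_V$ is self-adjoint, so there is exactly one solution. By \eqref{mixed}, its outgoing amplitude is
\[
Sf+\tfrac i2SE^*Vu=S(f+2iK_Vf_1)=S(I+iK_V)(I-iK_V)^{-1}f,
\]
which is \eqref{cayley}.
\end{proof}

\end{document}
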